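\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\,\frac{\mathrm{d}t}{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finite parts of power-constructible integrals]{Finite parts and integration of parametric power-constructible functions}
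\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cluckers, Comte, Rolin and Servi that parametric power-constructible functions are stable under parametric integration. After subanalytic preparation, Cauchy's theorem on a rectangle computes a finite part for the integral of each term, convergent or not. These finite parts add up to the integral whenever the latter exists, so the proof needs no information about integration loci.

\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the parametric integrals of functions built from complex powers and logarithms of globally subanalytic functions. Lion and Rolin \cite{LR98} and Comte, Lion and Rolin \cite{CLR00} showed that the volumes in a subanalytic family are \emph{constructible}, that is, polynomial in subanalytic functions and their logarithms. Cluckers and Miller \cite{CM11,CM12} then proved that integration preserves constructibility. In order to treat Mellin transforms, Cluckers, Comte, Rolin and Servi \cite{CCRS} introduced a larger class $\cC^{\cM}$, whose elements involve powers $f^{s}$ and depend meromorphically on $s\in\CC$. Their main theorem says that $\cC^{\cM}$ is also stable under parametric integration. The class is taken up in \cite{CCS24}, and its parameter-free version in \cite{BSV26}. We know of no proof of the theorem other than the original one.

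Once the integrand has been prepared with respect to one variable, there are two difficulties. The first is to integrate a prepared term without leaving the class. In \cite[Section 5]{CCRS} this is done by expanding in series and integrating termwise, with separate computations for bounded and unbounded fibres and for several kinds of exponents. The second is cancellation: the function $y^{-1}(1+y)^{s}-y^{-1}$, for instance, is integrable on $(0,1)$, but its two terms are not. In \cite[Section 6]{CCRS} this is resolved by determining the integration locus. The terms are regrouped according to their Puiseux data, the $s$-plane is cut along a grid, the values of $s$ at which exponents collide are removed, and a non-compensation result is applied, whose proof uses continuous uniform distribution modulo $1$.

We replace both steps. Insert a factor $t^{\eps}$ in the integral, where $t$ is the prepared variable. Cauchy's theorem gives a closed formula for the integral of each term, meromorphic in $\eps$ and valid for all exponents at once. Logarithms are obtained by differentiating it. Its constant term at $\eps=0$ visibly belongs to the class. If the \emph{sum} of the terms is integrable, then by dominated convergence its integral is the sum of these constant terms. Thus no series is integrated, and we never have to ask which terms are integrable.

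The analytic ideas are classical. Finite parts are due to Hadamard \cite{Had23}, and their computation by analytic continuation to M.~Riesz \cite{Rie49}. Atiyah \cite{Ati70} combined such continuation with resolution of singularities. Our rectangle is the loop integral of Riemann and Hankel, in a logarithmic coordinate. We apply it on the middle part of a fibre, after removing two ends of bounded ratio; similar decompositions occur in \cite{BN19} and \cite{BSV26}. From \cite{CM12,CCRS} we keep the use of the preparation theorem and the reduction to one variable by Fubini's theorem. The contribution of this note is to show that these tools suffice. Beyond basic subanalytic geometry and textbook analysis, the only result we use is the preparation theorem of Parusi\'nski and Lion--Rolin, which is also the starting point of \cite{CCRS}.

Section \ref{sec:results} recalls the definitions and states the theorem, in a form which includes the variants considered in \cite{CCRS}. Section \ref{sec:tools} collects the tools. We prepare the integrand in Section \ref{sec:prep} and compute the finite part of one term in Section \ref{sec:gen}. Section \ref{sec:stab} finishes the proof, and then recovers the description of the integration locus as a by-product.

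\section{Definitions and main results}\label{sec:results}

\emph{Subanalytic} always means globally subanalytic, and $X\subseteq\RR^{m}$ denotes a subanalytic set. We write $\cS(X)$ for the subanalytic functions $X\to\RR$ and $\cS_{+}(X)$ for the strictly positive ones. Fix a subfield $\KK\subseteq\CC$. The following notions come from \cite[Section 2]{CCRS}.

\begin{defn}[Parametric strong functions]\label{def:strong}
Let $F=\sum_{I\in\NN^{N}}\xi_{I}(s)Z^{I}$, with each $\xi_{I}$ meromorphic on $\CC$, and let $D=[-\frac32,\frac32]^{N}$. The series $F$ \emph{converges strongly}, with closed discrete set of poles $P(F)\subseteq\CC$, if:
\begin{itemize}
\item[(a)] for $s\notin P(F)$, the series $F(s,Z)$ converges on a neighbourhood of $D$;
\item[(b)] for each $s_{0}\in\CC$ there is $\nu\in\NN$ such that $(s-s_{0})^{\nu}F$ extends holomorphically near every point of $\{s_{0}\}\times D$, and the least such $\nu$, denoted by $\nu(s_{0})$, is positive exactly when $s_{0}\in P(F)$.
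\end{itemize}
Let $P\subseteq\CC$ be closed and discrete. A \emph{parametric strong function with no poles outside $P$} is a function $F(s,\psi(x))$ on $(\CC\setminus P)\times X$, where $F$ converges strongly, $P(F)\subseteq P$, and $\psi\colon X\to[-1,1]^{N}$ is subanalytic.
\end{defn}

\begin{defn}[Power-constructible functions]\label{def:D}
The algebra $\cC^{\KK}(X)$ is generated by the functions $f^{\alpha}$ and $\log f$, for $f\in\cS_{+}(X)$ and $\alpha\in\KK$. The scalars are real if $\KK\subseteq\RR$ and complex otherwise.

Let $\Lambda$ be one of the two groups $\ZZ s+\KK$ and $\KK s+\KK$ of affine functions of $s$. For $P\subseteq\KK$ closed and discrete in $\CC$, let $\cD_{P}(X)$ be the algebra of functions on $(\CC\setminus P)\times X$ generated by the parametric strong functions with no poles outside $P$, together with
\[
f(x)^{\lambda(s)}\quad\text{and}\quad\log f(x)\qquad(f\in\cS_{+}(X),\ \lambda\in\Lambda).
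\]
\end{defn}

In the language of \cite{CCRS}, $\cD_{P}(X)$ consists of the functions with no poles outside $P$ in $\cC^{\KK,\cM}(X)$ if $\Lambda=\ZZ s+\KK$, and in $\cC^{\mathcal{P}(\KK),\cM}(X)$ if $\Lambda=\KK s+\KK$. The class $\cC^{\cM}$ of \emph{parametric power-constructible functions} is $\cC^{\CC,\cM}$. By a \emph{progression} we mean a set $\alpha+\beta\ZZ$ with $\alpha,\beta\in\KK$.

\begin{thm}[{\cite[Theorems 2.16 and 2.19]{CCRS}}]\label{thm:main}
For every $h\in\cD_{P}(X\times\RR^{n})$ there are a finite union $Q$ of progressions and a function $H\in\cD_{P\cup Q}(X)$ such that
\[
H(s,x)=\int_{\RR^{n}}h(s,x,y)\dd y
\]
whenever $s\notin P\cup Q$, $x\in X$ and $h(s,x,\cdot)\in L^{1}(\RR^{n})$.
\end{thm}

The set $P'=P\cup Q$ is closed, discrete and contained in $\KK$. Moreover $P'\setminus P$ lies in a finitely generated additive subgroup of $\CC$, which is the lattice condition of \cite{CCRS}.

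\begin{cor}[{\cite[Theorem 2.4]{CCRS}}]\label{cor:CK}
For every $h\in\cC^{\KK}(X\times\RR^{n})$ there is $H\in\cC^{\KK}(X)$ such that $H(x)=\int_{\RR^{n}}h(x,y)\dd y$ whenever $h(x,\cdot)\in L^{1}(\RR^{n})$.
\end{cor}

\section{Toolbox}\label{sec:tools}

\subsection{Analytic regularization}

All cancellation phenomena will be handled by the next lemma.

\begin{lem}\label{lem:riesz}
Let $0\le a<b<\infty$ and $u\in L^{1}((a,b),\mathrm{d}t/t)$. Let $J$ be a meromorphic function on $\CC$ such that $J(\eps)=\int_{a}^{b}t^{\eps}u(t)\dt$ when $\Re\eps$ is large. Then $J$ has no pole in the half-plane $\Re\eps\ge0$, and $J(0)=\int_{a}^{b}u(t)\dt$.
\end{lem}

\begin{proof}
For $\Re\eps\ge0$ we have $|t^{\eps}|\le b^{\Re\eps}$. By dominated convergence, the integral is continuous on this half-plane and holomorphic in its interior, where it equals $J$ by the identity theorem. So $J$ has a finite limit from the right at every point of the imaginary axis, namely the value of the integral there.
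\end{proof}

\subsection{Regular functions}

We restate Definition \ref{def:strong} without series or radii.

\begin{defn}\label{def:regular}
Let $\psi\colon X\to\RR^{N}$ be bounded and subanalytic. A function on $\CC^{k}\times X$ is \emph{$\psi$-regular} if it has the form $F(\sigma,\psi(x))$, with $F$ holomorphic on $\CC^{k}\times\Omega$ for some open $\Omega\subseteq\CC^{N}$ containing $\overline{\psi(X)}$. It is \emph{regular} if it is $\psi$-regular for some $\psi$.
\end{defn}

The $\psi$-regular functions form an algebra, and so do the regular functions (concatenate the maps $\psi$). Differentiation in $\sigma$ and affine substitutions in $\sigma$ preserve regularity. So does extension by zero to a larger subanalytic set: extend $\psi$ by one of its values, append the characteristic function of $X$ as a new coordinate, and multiply $F$ by that coordinate.

\begin{lem}\label{lem:regular}
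The parametric strong functions with no poles outside $P$ are exactly the quotients $\Phi(s,x)/w(s)$, where $\Phi$ is regular on $\CC\times X$ and $w$ is entire with no zero outside $P$.
\end{lem}

\begin{proof}
Let $F=\sum\xi_{I}Z^{I}$ converge strongly with $P(F)\subseteq P$. By Weierstrass's theorem there is an entire function $w$ vanishing to order exactly $\nu(s_{0})$ at each $s_{0}$. By (b) and Cauchy's inequalities at $Z=0$, the $w\xi_{I}$ are entire, and the subharmonic functions $u_{I}=|I|^{-1}\log|w\xi_{I}|$ $(I\neq0)$ are locally uniformly bounded above. By (a), $\limsup u_{I}\le\log\frac23$ at each point outside $P(F)$. For such a family, Hartogs' lemma \cite[Theorem 1.6.13]{Hor90} says that the bound on the upper limit is uniform on compact sets. Hence, on any circle which misses $P(F)$, we have $|w\xi_{I}|\le(\frac34)^{|I|}$ for all but finitely many $I$. By the maximum principle the same holds inside the circle. Thus $wF$ is holomorphic on $\CC\times\{\|Z\|_{\infty}<\frac43\}$, and $w(s)F(s,\psi(x))$ is regular.

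Conversely, let $\Phi=F(s,\psi)$ be regular. Choose $\delta>0$ such that $\Omega$ contains every polydisk of radius $2\delta$ centred in $\overline{\psi(X)}$. Partition $X$ into finitely many subanalytic sets $X_{j}$ on which $\|\psi-z_{j}\|_{\infty}\le\delta$, where $z_{j}\in\psi(X)$. The function $\sum_{j}Y_{j}F(s,z_{j}+\delta Z)$ is holomorphic for $\|Z\|_{\infty}<2$, so its Taylor series in $(Y,Z)$, divided by $w$, converges strongly. We obtain $\Phi/w$ by substituting for $Y_{j}$ the characteristic function of $X_{j}$, and for $Z$ the map equal to $(\psi-z_{j})/\delta$ on each $X_{j}$.
\end{proof}

It follows that $\cD_{\emptyset}(X)$ is generated by the regular functions, the $f^{\lambda}$ and the $\log f$, and that
\begin{equation}\label{eq:quotient}
\cD_{P}(X)=\{h/w:\ h\in\cD_{\emptyset}(X),\ w\text{ entire with no zero outside }P\}.
\end{equation}
These classes are stable under subanalytic substitutions in $x$ and under extension by zero (extend each $f$ by $1$).

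\subsection{Subanalytic preparation}

A \emph{band} is a set $A=\{(x,y):x\in X_{A},\ a(x)<y<b(x)\}$, where $X_{A}\subseteq X$ is subanalytic and $a<b$ belong to $\cS(X_{A})$. We use the preparation theorem of \cite{Par94,LR97} in the form given in \cite[Theorem 2.4]{CM11}.

\begin{thm}\label{thm:LR}
Let $\mathcal{F}\subseteq\cS(X\times(-1,1))$ be finite. Then $X\times(-1,1)$ has a finite partition into graphs of subanalytic functions of $x$ and bands $A$ with the following property. There is $\theta\in\cS(X_{A})$, whose graph misses $A$, such that every $f\in\mathcal{F}$ can be written on $A$ as
\[
f(x,y)=f_{0}(x)\,|y-\theta(x)|^{r}\,U(\varphi(x,y)).
\]
Here $\varphi$ is a bounded map with finitely many components $\kappa_{i}(x)|y-\theta(x)|^{r_{i}}$, we have $f_{0},\kappa_{i}\in\cS(X_{A})$ and $r,r_{i}\in\QQ$, and $U$ is real analytic and positive on a neighbourhood of $\overline{\varphi(A)}$.
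\end{thm}

\section{Preparation of the integrand}\label{sec:prep}

Consider a band and a bounded map of the form
\begin{equation}\label{eq:band}
B=\{(x,t):x\in X_{B},\ a(x)<t<b(x)\},\qquad
\gamma(x,t)=\Bigl(c(x),\frac{a(x)}{t},\frac{t}{b(x)}\Bigr),
\end{equation}
where either $a\equiv0$ or $a>0$ on $X_{B}$, and $c\colon X_{B}\to\RR^{N}$ is bounded and subanalytic. Write $K=\overline{\gamma(B)}$. A \emph{prepared generator} is a function
\begin{equation}\label{eq:generator}
T(s,x,t)=g(s,x)\,t^{\lambda(s)}(\log t)^{\mu}\,\Phi(s,x,t),
\end{equation}
where $g\in\cD_{\emptyset}(X_{B})$, $\lambda\in\Lambda$, $\mu\in\NN$ and $\Phi$ is $\gamma$-regular on $\CC\times B$. The next statement is the counterpart of \cite[Proposition 4.7]{CCRS}, and we treat bounded monomials as in \cite[Lemma 4.5]{CCRS}.

\begin{prop}\label{prop:prep}
Let $h\in\cD_{\emptyset}(X\times\RR)$. There are finitely many bands $B$ as in \eqref{eq:band}, each carrying a finite sum $h_{B}$ of prepared generators, such that for all $(s,x)\in\CC\times X$,
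\[
\int_{\RR}h(s,x,y)\dd y=\sum_{B:\ x\in X_{B}}\int_{a(x)}^{b(x)}h_{B}(s,x,t)\dt,
\]
the integral on the left being absolutely convergent if and only if all those on the right are.
\end{prop}

\begin{proof}
Substituting $y/(1-y^{2})$ for $y$ and multiplying by the Jacobian, we replace $\RR$ by $(-1,1)$. Write $h$ as a polynomial in functions $f^{\lambda}$, $\log f$ and regular functions $F(s,\psi)$. Apply Theorem \ref{thm:LR} to all these $f$ and to the components of all these $\psi$. The graphs do not contribute to the integral. After splitting the base of a band, we may substitute $y=\theta(x)\pm t^{d}$ with $t>0$ and a fixed sign, where $d\geq1$ is a common denominator of the exponents. Splitting the base again, we get bands $B$ with $a\equiv0$ or $a>0$. Put $h_{B}=d\,t^{d}\,h(s,x,\theta(x)\pm t^{d})$. It remains to check the form of $h_{B}$.

A monomial $\kappa(x)t^{k}$, $k\in\ZZ$, which is bounded on $B$ equals
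\[
(\kappa b^{k})(t/b)^{k}\ \text{ if }k\ge0,\qquad
(\kappa a^{k})(a/t)^{-k}\ \text{ if }k<0<a,\qquad
0\ \text{ if }k<0=a.
\]
The coefficient $\kappa b^{k}$ or $\kappa a^{k}$ is bounded, as one sees by letting $t$ tend to an endpoint. This applies to the components of the maps $\varphi$. It also applies to the factor $f_{0}t^{k}$ of each component of $\psi$, because $U\circ\varphi$ is bounded away from zero. Let $c$ list all the resulting coefficients, so that all these monomials are polynomials in $\gamma$. We obtain
\[
f=f_{0}(x)\,t^{k}\,V(\gamma),\qquad\psi=W(\gamma),
\]
where $f_{0}>0$, the maps $V$ and $W$ are real analytic near $K$, $V>0$, and by continuity $W(K)$ lies in the closure of the image of $\psi$. Extend $\log V$ and $W$ holomorphically to a complex neighbourhood of $K$. Then $\log V(\gamma)$, $\ee^{\lambda(s)\log V(\gamma)}$ and $F(s,\psi)=F(s,W(\gamma))$ are $\gamma$-regular. Now substitute
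\[
f^{\lambda}=f_{0}^{\lambda}\,t^{k\lambda}\,\ee^{\lambda\log V(\gamma)},\qquad
\log f=\log f_{0}+k\log t+\log V(\gamma)
\]
and multiply out.
\end{proof}

\section{Integration of prepared generators}\label{sec:gen}

In this section $B$, $\gamma$ and $T$ are as in \eqref{eq:band} and \eqref{eq:generator}, and $X=X_{B}$.

\subsection{The loop formula}

Since $\Phi(s,\cdot)$ is bounded, the integral
\[
M(s,\zeta,x)=\int_{a(x)}^{b(x)}t^{\zeta}\,\Phi(s,x,t)\dt
\]
converges for $\Re\zeta>0$, and may be differentiated in $\zeta$ under the integral sign.

\begin{prop}\label{prop:loop}
There is a finite sum $R(s,\zeta,x)=\sum_{i}p_{i}(x)^{\zeta}\,\Psi_{i}(s,\zeta,x)$, with $p_{i}\in\cS_{+}(X)$ and $\Psi_{i}$ regular on $\CC^{2}\times X$, such that
\begin{equation}\label{eq:loop}
(\ee^{2\pi\ii\zeta}-1)\,M(s,\zeta,x)=R(s,\zeta,x)\qquad(\Re\zeta>0).
\end{equation}
\end{prop}

\begin{proof}
Write $\Phi=F(s,\gamma)$, with $F$ holomorphic on $\CC\times\Omega$. Choose $\rho\in(0,1)$ such that $\Omega$ contains the compact set $K'$ of all complex points at distance at most $2\rho$ from $K$ in the maximum norm. Note that $\gamma(x,t)$ makes sense for every complex $t\neq0$.

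\emph{Segments of bounded length.} Let $p\in\cS_{+}(X)$, and let $L$ be either a bounded function in $\cS(X)$ or the constant $2\pi\ii$. Suppose that $\gamma(x,p(x)\ee^{\tau})\in K'$ for all $x$ and all $\tau$ in the segment $[0,L(x)]$. We claim that
\[
\Psi_{p,L}(s,\zeta,x)=\int_{0}^{L(x)}\ee^{\zeta\tau}F\bigl(s,\gamma(x,p(x)\ee^{\tau})\bigr)\dd\tau
\]
is regular. Indeed, it is obtained by substituting the bounded map $(\gamma(x,p(x)),L(x))$ for $(z,u,v,l)$ in
\[
G(s,\zeta,z,u,v,l)=l\int_{0}^{1}\ee^{\zeta lr}F(s,z,\ee^{-lr}u,\ee^{lr}v)\dd r.
\]
The condition that $(z,\ee^{-lr}u,\ee^{lr}v)\in\Omega$ for all $r\in[0,1]$ defines an open set $\Omega'\subseteq\CC^{N+3}$, and $G$ is holomorphic on $\CC^{2}\times\Omega'$. The same condition with $K'$ in place of $\Omega$ defines a closed subset of $\CC^{N+3}$, which lies in $\Omega'$ and contains the image of the substituted map. The claim follows.

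We now compute the integral over $(p,q)$, for $p,q\in\cS(X)$ with $a\le p<q\le b$, in two situations.

\emph{The ends: $\rho q\le p$.} Here $1<q/p\le1/\rho$, so $L=\log(q/p)$ is bounded and subanalytic. Setting $t=p\,\ee^{\tau}$ gives
\begin{equation}\label{eq:ends}
\int_{p}^{q}t^{\zeta}\,\Phi\dt=p^{\zeta}\,\Psi_{p,L}.
\end{equation}

\emph{The middle: $p=a/\rho$ and $q=\rho b$.} For complex $t\neq0$ with $p\le|t|\le q$, the last two coordinates of $\gamma(x,t)$ have modulus at most $\rho$. So $\gamma(x,t)$ is within $2\rho$ of $\gamma(x,|t|)\in K$, and lies in $K'$. Therefore $\tau\mapsto\ee^{\zeta\tau}F(s,\gamma(x,\ee^{\tau}))$ is holomorphic near the strip $\log p\le\Re\tau\le\log q$. It is multiplied by $\ee^{2\pi\ii\zeta}$ when $\tau$ increases by $2\pi\ii$. Cauchy's theorem on the rectangle $0\le\Im\tau\le2\pi$ in this strip gives
\begin{equation}\label{eq:middle}
(\ee^{2\pi\ii\zeta}-1)\int_{p}^{q}t^{\zeta}\,\Phi\dt
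=q^{\zeta}\,\Psi_{q,2\pi\ii}-p^{\zeta}\,\Psi_{p,2\pi\ii}.
\end{equation}
If $p\equiv0$, the last term is omitted. Indeed, the contribution of the left side of the rectangle tends to $0$ as that side moves to $-\infty$, since $\Re\zeta>0$ and $F(s,\cdot)$ is bounded on $K'$.

Finally, cut $(a,b)$ at $a'=\min(a/\rho,b)$ and $b'=\max(a',\rho b)$. Consider each of the three intervals over the subanalytic subset of $X$ where it is nonempty. There $(a,a')$ and $(b',b)$ fall under \eqref{eq:ends}, and $(a',b')$ under \eqref{eq:middle}. Multiply \eqref{eq:ends} by $\ee^{2\pi\ii\zeta}-1$, extend the three results by zero, and add.
\end{proof}

\subsection{Finite parts}

For each $(s,x)$, formula \eqref{eq:loop} continues $M$ meromorphically to all $\zeta\in\CC$. When $\Re\eps>-\Re\lambda(s)$ we have
\begin{equation}\label{eq:JT}
\int_{a(x)}^{b(x)}t^{\eps}\,T(s,x,t)\dt=g(s,x)\,(\partial_{\zeta}^{\mu}M)(s,\lambda(s)+\eps,x).
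\end{equation}
The \emph{finite part} $H_{T}(s,x)$ is the constant term of the Laurent expansion of the right-hand side at $\eps=0$. Write $\lambda(s)=\ell s+\eta$. Let $Q_{T}$ be the progression $(\ZZ-\eta)/\ell$ if $\ell\neq0$, and the empty set if $\ell=0$.

\begin{cor}\label{cor:finitepart}
The restriction of $H_{T}$ to $(\CC\setminus Q_{T})\times X$ belongs to $\cD_{Q_{T}}(X)$.
\end{cor}

\begin{proof}
Expand $(\ee^{2\pi\ii(\lambda(s)+\eps)}-1)^{-1}=\sum_{k\ge-1}\beta_{k}(s)\eps^{k}$. The constant term of a $\mu$-th derivative is $\mu!$ times the coefficient of $\eps^{\mu}$, so
\[
H_{T}(s,x)=\mu!\,g(s,x)\sum_{j=0}^{\mu+1}\frac{\beta_{\mu-j}(s)}{j!}\,(\partial_{\zeta}^{j}R)(s,\lambda(s),x).
\]
Each $(\partial_{\zeta}^{j}R)(s,\lambda(s),x)$ is a finite sum of products of $p_{i}^{\lambda(s)}$, a power of $\log p_{i}$ and a regular function, hence lies in $\cD_{\emptyset}(X)$. If $\ell=0$, the $\beta_{k}$ are constants. If $\ell\neq0$, then $Q_{T}$ is the zero set of $w(s)=\ee^{2\pi\ii\lambda(s)}-1$. Outside this set $\beta_{-1}=0$, and each $\beta_{k}$ is an entire function divided by $w^{k+1}$. We conclude by \eqref{eq:quotient}.
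\end{proof}

\section{Stability under integration}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $n=1$. By \eqref{eq:quotient} we may assume that $P=\emptyset$. By Proposition \ref{prop:prep} and extension by zero, it is enough to treat one sum $h_{B}=\sum_{T}T$ of prepared generators. Put
\[
Q=\bigcup_{T}Q_{T},\qquad H=\sum_{T}H_{T}.
\]
Then $H\in\cD_{Q}(X_{B})$ by Corollary \ref{cor:finitepart}. Fix $(s,x)$ such that $u=h_{B}(s,x,\cdot)$ is integrable with respect to $\mathrm{d}t/t$, and let $J(\eps)$ be the sum over $T$ of the right-hand sides of \eqref{eq:JT}. Lemma \ref{lem:riesz} shows that $J$ is holomorphic at $0$ and that $J(0)$ is the integral of $u$. But $J(0)$ is the constant term of $J$, which is $H(s,x)$.

For $n>1$, write $y=(y',y_{n})$. The case $n=1$, over the base $X\times\RR^{n-1}$, gives $Q_{1}$ and $H_{1}\in\cD_{P\cup Q_{1}}(X\times\RR^{n-1})$. Induction applied to $H_{1}$ gives $Q_{2}$ and $H\in\cD_{P\cup Q}(X)$, where $Q=Q_{1}\cup Q_{2}$. Let $s\notin P\cup Q$ and $h(s,x,\cdot)\in L^{1}(\RR^{n})$. By Fubini's theorem, for almost every $y'$ the function $h(s,x,y',\cdot)$ is integrable, and its integral is then $H_{1}(s,x,y')$. Hence $H_{1}(s,x,\cdot)$ is integrable and
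\[
\int_{\RR^{n}}h(s,x,y)\dd y=\int_{\RR^{n-1}}H_{1}(s,x,y')\dd y'=H(s,x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CK}]
Regard $h$ as an element of $\cD_{\emptyset}(X\times\RR^{n})$ independent of $s$. Apply Theorem \ref{thm:main} and evaluate at a rational number $s_{0}\notin Q$. The exponents $\lambda(s_{0})$ lie in $\KK$. The real and imaginary parts of a parametric strong function at $s_{0}$ are subanalytic, hence differences of elements of $\cS_{+}(X)$. So $H(s_{0},\cdot)$ is a complex linear combination of elements of $\cC^{\KK}(X)$. If $\KK\subseteq\RR$, then $h$ is real, and we take the real part.
\end{proof}

This completes the proof of the stability results. For $n=1$, \cite[Theorem 6.3]{CCRS} also describes the integration locus. We have not needed this description, but it follows from the same lemma.

\begin{prop}\label{prop:locus}
Let $h\in\cD_{P}(X\times\RR)$. There are a finite union $Q'$ of progressions, a finite set $\Lambda_{0}\subseteq\Lambda$, and finite sets $\mathcal{G}_{\lambda}\subseteq\cD_{\emptyset}(X)$ for $\lambda\in\Lambda_{0}+\NN$, with the following property. For $s\notin P\cup Q'$, the function $h(s,x,\cdot)$ is integrable if and only if $g(s,x)=0$ whenever $g\in\mathcal{G}_{\lambda}$ and $\Re\lambda(s)\le0$.
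\end{prop}

\begin{proof}
As before, we may assume that $P=\emptyset$ and consider a single $h_{B}$. If $a>0$ it is always integrable, so let $a\equiv0$. Let $\Lambda_{0}$ be the set of exponents of its prepared generators. The Taylor coefficients at $t=0$ of a factor $\Phi=F(s,c(x),0,t/b(x))$ lie in $\cD_{\emptyset}(X_{B})$. Collecting terms, we find $g_{\lambda,\mu}\in\cD_{\emptyset}(X_{B})$, for $\lambda\in\Lambda_{0}+\NN$ and finitely many $\mu$, such that for each fixed $(s,x)$ the function $h_{B}$ differs from the finite sum
\[
u(t)=\sum_{\Re\lambda(s)\le0}\ \sum_{\mu}g_{\lambda,\mu}(s,x)\,t^{\lambda(s)}(\log t)^{\mu}
\]
by $O(t^{\delta})$ as $t\to0$, for some $\delta>0$. If the coefficients of $u$ vanish, $h_{B}$ is therefore integrable with respect to $\mathrm{d}t/t$. Conversely, if $h_{B}$ is integrable, then $u$ is integrable on $(0,1)$. By Lemma \ref{lem:riesz}, the rational function
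\[
J(\eps)=\sum_{\Re\lambda(s)\le0}\ \sum_{\mu}\frac{(-1)^{\mu}\mu!\,g_{\lambda,\mu}(s,x)}{(\eps+\lambda(s))^{\mu+1}}
\]
then has no pole with $\Re\eps\ge0$. Let $Q'$ be the set of $s$ at which some nonconstant difference of two elements of $\Lambda_{0}$ takes an integer value. For $s\notin Q'$ the points $-\lambda(s)$ are distinct, so all the coefficients of $u$ vanish. Take $\mathcal{G}_{\lambda}=\{g_{\lambda,\mu}\}_{\mu}$, extended by zero.
\end{proof}

\begin{rem}
The conditions $\Re\lambda(s)=0$, for $\lambda\in\Lambda_{0}+\NN$, cut out a non-accumulating grid in the sense of \cite[Definition 6.1]{CCRS}. On each of its cells, Proposition \ref{prop:locus} imposes a fixed finite set of equations, as in \cite[Theorem 6.3]{CCRS}.
\end{rem}

\end{document}
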